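\documentclass[a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{a4wide,times,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\def\rr{\mathbb R}\def\zz{\mathbb Z}\def\EE{\mathbb E}\def\one{\mathbf 1}
\def\cO{\mathcal O}\def\cS{\mathcal S}\def\cR{\mathcal R}\def\cQ{\mathcal Q}
\def\cP{\mathcal P}\def\cE{\mathcal E}\def\cG{\mathcal G}\def\cJ{\mathcal J}
\def\cW{\mathcal W}\def\cU{\mathcal U}\def\cX{\mathcal X}
\def\fM{\mathfrak M}\def\fC{\mathfrak C}\def\fZ{\mathfrak Z}
\def\fA{\mathfrak A}\def\fQ{\mathfrak Q}\def\fN{\mathfrak N}
\def\ii{\mathrm i}\def\ff{\mathrm f}\def\e{\mathrm e}\def\dd{\mathrm d}
\def\sa{\mathrm{sa}}\def\III{\mathrm{III}}
\DeclareMathOperator{\Tr}{Tr}\DeclareMathOperator{\Dom}{Dom}
\DeclareMathOperator{\Ima}{Im}
\def\qed{\hfill$\Box$\medskip}

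\begin{document}
\title{A note on the adiabatic theorem and the Landauer principle\\ without ergodicity}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\small\noindent{\bf Abstract.}
Jak\v si\'c and Pillet proved that Landauer's bound saturates for adiabatically
switched interactions if the coupled system is ergodic at every stage of the
process. We determine the adiabatic limit with no dynamical assumption. For every
reservoir in a pure phase with separable GNS space, and for a dense $G_\delta$ set
of smooth protocols, the dissipated work converges to its infimum over all unitary
processes, and the intermediate states converge in norm. Both limits are explicit.
It follows that a generic adiabatic process saturates Landauer's bound whenever
any sequence of processes does. This is the case for every reservoir of type
$\III_1$, in particular for every translation invariant pure phase of a quantum
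spin system with non-periodic dynamics. For reservoirs with a single energy
quantum we compute the exact cost of erasure.}

\section{Introduction}

Let $\cS$ be a $d$-level quantum system whose state is changed from $\rho_\ii$ to
$\rho_\ff$ through contact with a reservoir $\cR$ at inverse temperature $\beta$.
Landauer's principle~\cite{La,RW} bounds the heat released into $\cR$ by the
decrease of the von Neumann entropy of $\cS$,
\begin{equation}\label{landauer}
\beta\Delta\cQ\ge S(\rho_\ii)-S(\rho_\ff).
\end{equation}
Thermodynamics predicts equality for slow processes. Jak\v si\'c and
Pillet~\cite{JP} proved this under the assumption that all the instantaneous
equilibrium states of $\cS+\cR$ are ergodic. The assumption has been verified only
in special models, and it fails for every protocol unless the von Neumann algebra
of $\cR$ is a factor of type $\III_1$. Equality in~\eqref{landauer} may also be
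out of reach altogether, as it is for confined reservoirs~\cite{RW}.

A second prediction of thermodynamics makes sense for any reservoir: the slow
process is the cheapest one. This is the minimal work principle. We prove it for
generic protocols, assuming only that $\cR$ is in a pure phase and has a separable
GNS space. As a consequence, we obtain a necessary and sufficient condition for a
generic adiabatic process to saturate~\eqref{landauer}. When the reservoir is of
type $\III_1$, all the conclusions of the theorem of~\cite{JP} hold generically.

Section~\ref{sec-JP} fixes the setting and recalls that theorem. In
Section~\ref{sec-min} we derive a lower bound on the dissipation of an arbitrary
process. Our main result, stated in Section~\ref{sec-main}, is that generic
adiabatic processes attain it. We compare it with earlier work in
Section~\ref{sec-disc}, and collect all proofs in Section~\ref{sec-proofs}.

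\section{The Jak\v si\'c--Pillet theorem}\label{sec-JP}

We use the language of algebraic quantum statistical mechanics~\cite{BR}, in units
where $\beta=1$. The reservoir is a $C^*$-dynamical system $(\cO_\cR,\tau_\cR)$
with generator $\delta_\cR$ and a KMS state $\nu$. As in~\cite{JP}, $\nu$ is
assumed to be extremal. We also assume that its GNS space is separable, which is
automatic if $\cO_\cR$ is separable. These two assumptions hold throughout.

Let $\rho_\ii,\rho_\ff$ be faithful states on $\cO_\cS=M_d(\mathbb C)$, and set
\[
\cO=\cO_\cS\otimes\cO_\cR,\qquad\omega_{\ii/\ff}=\rho_{\ii/\ff}\otimes\nu,\qquad
K_{\ii/\ff}=-\log\rho_{\ii/\ff}.
\]
If $\pi$ is the GNS representation of $\omega_\ii$, then $\fM=\pi(\cO)''$ is a
factor with separable predual. We omit $\pi$ from the notation. For $V\in\cO^\sa$,
$\mu_V$ denotes the normal KMS state of the dynamics generated by
$\delta_\cR+\ii[V,\cdot\,]$. Thus $\mu_{K_{\ii/\ff}}=\omega_{\ii/\ff}$.

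A {\em process} is a unitary $U\in\Dom(\delta_\cR)$. It produces the state
$\omega_U=\omega_\ii(U^*\cdot U)$, with restriction $\rho_U$ to $\cO_\cS$, and
releases the heat $\Delta\cQ_U=-\ii\omega_\ii(U^*\delta_\cR(U))$. Its entropy
production is~\cite[Section~3]{JP}
\begin{equation}\label{balance}
\sigma_U=\Delta\cQ_U-S(\rho_\ii)+S(\rho_U)
=S(\omega_U|\omega_\ff)-S(\rho_U|\rho_\ff)\ge0.
\end{equation}
If the perturbation is equal to $V$ at the end of the process, the relative
entropy $S(\omega_U|\mu_V)$ is the dissipated work, that is, the work in excess of
the free energy difference.

For $1\le k\le\infty$, let $\cP^k$ be the completely metrizable space of $C^k$
maps $K:[0,1]\to\cO^\sa$ with $K(0)=K_\ii$ and $K(1)=K_\ff$. We call its elements
{\em protocols}. Let $\omega_T(\gamma)$ be the state at time $\gamma T$ of the
system which starts in $\omega_\ii$ and evolves with the generator
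$\delta_\cR+\ii[K(t/T),\cdot\,]$. This state is produced by a process (see
Section~\ref{sec-proofs}). At $\gamma=1$ we denote the associated quantities by
$\rho_T$, $\Delta\cQ_T$ and $\sigma_T$.

\begin{quote}
{\bf Assumption B.} For $0<\gamma<1$, the state $\mu_{K(\gamma)}$ is ergodic for
the dynamics generated by $\delta_\cR+\ii[K(\gamma),\cdot\,]$.
\end{quote}

\begin{theorem}[\cite{JP,JPT}]\label{thm-JP}
If $K\in\cP^2$ satisfies Assumption {\bf B}, then
\begin{equation}\label{isothermal}
\lim_{T\to\infty}\sup_{\gamma\in[0,1]}\|\omega_T(\gamma)-\mu_{K(\gamma)}\|=0,
\qquad\lim_{T\to\infty}\Delta\cQ_T=S(\rho_\ii)-S(\rho_\ff).
\end{equation}
\end{theorem}

The first relation is the isothermal theorem, see also~\cite{ASF}. Its proof rests
on the gapless adiabatic theorem of~\cite{AE}. In the formulation of~\cite{JPT},
ergodicity is required for almost every $\gamma$. The full statistics of the heat
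is computed in~\cite{BFJP}, again under an ergodicity assumption.

\section{The minimal dissipation}\label{sec-min}

For a confined reservoir, the cheapest process sends the most populated levels to
the lowest available ones. An extended reservoir need not have energy levels, but
its continuous core provides a substitute. We recall the facts that we need, and
refer to~\cite[Chapter XII]{Ta} and~\cite{HS}.

The core $\fC\supset\fM$ is the crossed product of $\fM$ by its modular group. It
carries a faithful normal semifinite trace $\Tr$ and a flow $\theta$ with fixed
point algebra $\fM$, such that $\Tr\circ\theta_s=\e^{-s}\Tr$. To each faithful
normal positive functional $\varphi$ on $\fM$ corresponds a self-adjoint operator
$H_\varphi$ affiliated with $\fC$. The unitaries $\e^{-\ii tH_\varphi}$ implement
the modular group of $\varphi$ and, together with $\fM$, generate $\fC$. One has
$\theta_s(H_\varphi)=H_\varphi+s$ and
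\begin{equation}\label{trace}
\Tr(f(H_\varphi)A)=\varphi(A)\int f(E)\e^E\dd E,\qquad A\in\fM.
\end{equation}
For $B\in\fM^\sa$, the operator $H_\varphi+B$ corresponds to Araki's unnormalized
perturbation of $\varphi$. We set
\[
H_\ii=H_{\omega_\ii},\qquad e_\ii=\one(H_\ii<0),\qquad H_V=H_\ii+V-K_\ii .
\]
Then $H_{\mu_V}=H_V-F_V$, where the number $F_V$ is the free energy difference.

Let $\fZ=L^\infty(\cX)$ be the center of $\fC$. The restriction of $\theta$ to
$\fZ$, called the flow of weights, is ergodic. The factor $\fM$ is of type $\III_1$
iff $\fZ=\mathbb C\one$, and $\fC$ is of type II unless $\fM$ is of type I. We
write $(\fC_x,\Tr_x)$, $x\in\cX$, for the fibers of the central decomposition.
Following Haagerup and St\o rmer~\cite{HS}, we set
\[
\widehat\varphi(z)=\Tr(z\one(H_\varphi<0)),\qquad z\in\fZ.
\]

By~\eqref{trace}, $\omega_\ii=\Tr(e_\ii\,\cdot\,)$. A process replaces $e_\ii$ by
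$Ue_\ii U^*$, and so preserves the volumes $\Tr_xe_\ii$. We therefore fill the
spectrum of $H_V$ from below, in each fiber, until this volume is reached. With
$v=\|V-K_\ii\|$, let
\begin{gather*}
\lambda_V(x)=\max\{E\in[-v,v]\mid\Tr_x\one(H_V<E)\le\Tr_xe_\ii\},\\
e_V=\one(H_V<\lambda_V)+c\,\one(H_V=\lambda_V),
\end{gather*}
where $c\in\fZ$, $0\le c\le1$, is chosen so that $\Tr_xe_V=\Tr_xe_\ii$ almost
everywhere. These definitions make sense by the min-max inequality~\eqref{minmax}
below. Finally, define a state $\psi_V$ on $\fM$ and a number $\Sigma(V)$ by
\begin{equation}\label{Sigma}
\psi_V(A)=\Tr(e_VA),\qquad\Sigma(V)=1+\Tr(e_VH_{\mu_V}).
\end{equation}

\begin{proposition}\label{prop-lower}
Let $V\in\cO^\sa$. Every process $U$ satisfies
\[
S(\omega_U|\mu_V)\ge\Sigma(V)\ge0.
\]
Moreover, $\Sigma(V)=0$ iff $\widehat\mu_V=\widehat\omega_\ii$, and then
$\psi_V=\mu_V$. If $\fM$ is of type $\III_1$, this is the case for all $V$.
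\end{proposition}

\section{Generic adiabatic processes}\label{sec-main}

\subsection{The adiabatic theorem}

\begin{theorem}\label{thm-main}
Let $1\le k\le\infty$. There is a dense $G_\delta$ set $\cP^k_*\subset\cP^k$ such
that the following holds for every $K\in\cP^k_*$.
\begin{enumerate}
\item[{\rm(1)}] Uniformly in $\gamma\in[0,1]$,
\[
\lim_{T\to\infty}S(\omega_T(\gamma)|\mu_{K(\gamma)})=\Sigma(K(\gamma))
=\inf_US(\omega_U|\mu_{K(\gamma)}),
\]
where the infimum is over all processes.
\item[{\rm(2)}] For every $\gamma\in[0,1[$,
\[
\lim_{T\to\infty}\|\omega_T(\gamma)-\psi_{K(\gamma)}\|=0.
\]
\end{enumerate}
\end{theorem}

Both limits depend on the current value $K(\gamma)$ and not on the path leading to
it.

\subsection{The Landauer principle}

\begin{corollary}\label{cor}
Let $K\in\cP^k_*$.
\begin{enumerate}
\item[{\rm(1)}] Asymptotically, no process reaches the same state of $\cS$ with
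less heat:
\[
\lim_{T\to\infty}\bigl(\Delta\cQ_T-\inf\{\Delta\cQ_U\mid\rho_U=\rho_T\}\bigr)=0.
\]
\item[{\rm(2)}] The following statements are equivalent.
\begin{enumerate}
\item[{\rm(a)}] $\rho_T\to\rho_\ff$ and $\sigma_T\to0$ as $T\to\infty$.
\item[{\rm(b)}] $\rho_{U_n}\to\rho_\ff$ and $\sigma_{U_n}\to0$ for some sequence of
processes $U_n$.
\item[{\rm(c)}] The eigenvalues $p_j$ of $\rho_\ii$ and $q_j$ of $\rho_\ff$ satisfy
\[
\sum_{j=1}^dp_j\,\widehat\nu\circ\theta_{\log p_j}
=\sum_{j=1}^dq_j\,\widehat\nu\circ\theta_{\log q_j}.
\]
\end{enumerate}
\item[{\rm(3)}] If $\fM$ is of type $\III_1$, then both
relations~\eqref{isothermal} hold.
\end{enumerate}
\end{corollary}

\noindent{\bf Remark 1.} The hypothesis of Part (3) concerns the uncoupled
reservoir only. It follows from the ergodicity of a single state $\mu_V$, and also
from that of $\nu$ if the reservoir is non-trivial (see~\cite[Lemma~2.1]{MV}).
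Unlike ergodicity, it is easy to check for interacting systems. If $\nu$ is a
translation invariant pure phase of a quantum spin system, then the Connes spectrum
equals the spectrum of the Liouvillean~\cite{St}. Hence $\fM$ is of type $\III_1$
unless the dynamics of $\cR$ is periodic, at any temperature and any strength of
the interaction.

\medskip
\noindent{\bf Remark 2.} The theorem does not hold for all protocols, nor for an
open dense set of them. Let $\cR$ consist of independent two-level atoms with two
rationally independent gaps, each occurring infinitely often. Then $\fM$ is of type
$\III_1$. The protocols involving finitely many atoms are dense in $\cP^k$. For such
a protocol, $\omega_T(1)$ stays in the orbit of $\omega_\ii$ under a finite
dimensional unitary group. This compact orbit does not contain $\omega_\ff$ unless
$\rho_\ii$ and $\rho_\ff$ are unitarily equivalent.

\medskip
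Theorem~\ref{thm-main} also gives the correct cost when~\eqref{landauer} cannot be
saturated. Suppose that the Liouvillean of $\cR$ has spectrum $E_0\zz$, with
$E_0>0$, and that $\fM$ is of type $\III_{\exp(-E_0)}$. An infinite array of
two-level atoms with gap $E_0$ is an example. Let $\rho_\ii=\one/d$, fix a pure
state $|0\rangle\langle0|$, and set $\Pi=\one-|0\rangle\langle0|$. Write
$\log d=nE_0+\vartheta$ with $n\in\zz$ and $0\le\vartheta<E_0$, and define
\[
\cQ_*=nE_0+E_0\,\frac{1-\e^{-\vartheta}}{1-\e^{-E_0}}.
\]

\begin{proposition}\label{prop-erase}
If $\rho_{U_j}\to|0\rangle\langle0|$, then $\liminf_j\Delta\cQ_{U_j}\ge\cQ_*$.
Conversely, for each $t>0$ take $\rho_\ff\propto\e^{-t\Pi}$ and any $K\in\cP^k_*$.
Then
\[
\lim_{t\to\infty}\limsup_{T\to\infty}\bigl(|\Delta\cQ_T-\cQ_*|+\rho_T(\Pi)\bigr)=0.
\]
\end{proposition}

By strict concavity, $\cQ_*>\log d$ unless $\vartheta=0$. In physical units, the
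erasure of one bit costs $E_0/(2-2\e^{-\beta E_0})$ as soon as $\beta E_0\ge\log2$.

\section{Discussion}\label{sec-disc}

\noindent{\em Confined reservoirs.} When $\fM$ is of type I, Theorem~\ref{thm-main}
reduces to the argument of Allahverdyan and Nieuwenhuizen~\cite{AN}, who derived
the minimal work principle from the non-crossing rule~\cite{vNW} and the usual
adiabatic theorem. Optimal erasure with such reservoirs is studied
in~\cite{RW,MMO}, and the cost of a particular protocol with quantized steps is
discussed in~\cite[Appendix~A]{LJR}. The new content of the theorem concerns
factors of types II and III.

\medskip
\noindent{\em The type of the reservoir.} Approximate unitary equivalence of states
is governed by the invariant $\widehat\varphi$~\cite{CS,HS}. This was used for type
$\III_1$ in~\cite[Section~3]{JP}, and in general in the study of
embezzlement~\cite{LSWW}. These results provide abstract unitaries, and give no
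information on the slow evolution along a fixed protocol. Marrakchi and
Vaes~\cite{MV} proved that ergodic states are generic among the normal states of a
$\III_1$ factor, and our use of Baire's theorem follows theirs. Their result does
not control the Lebesgue measure of the set of ergodic times along a protocol,
which is what Theorem~\ref{thm-JP} requires.

\medskip
\noindent{\em The method.} For classical systems, the minimal work principle follows
from Hertz's adiabatic invariance of the phase space volume~\cite{AN2}. We prove
the corresponding invariance in the core. We first add to the protocol a small
semicircular operator living in a larger algebra. This makes the density of states
bounded, and makes time averages functions of the energy. The first effect is in
the spirit of~\cite{Bi}. For the second we use a two-resolvent identity of the kind
found in work on eigenstate thermalization~\cite{CES}. We then approximate the
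semicircular operator by elements of $\cO$. This step is inspired by free
independence in ultrapowers~\cite{Po,HI} and uses a central limit argument as
in~\cite{Sp}. For type $\III_1$ it relies on the triviality of the bicentralizer.
For injective factors, and hence for every nuclear $\cO_\cR$, this is Haagerup's
theorem~\cite{Ha}. The recent work~\cite{HM} is needed only for non-injective
$\III_1$ factors.

\medskip
\noindent{\em Conclusion.} For generic protocols, the adiabatic limit is determined
by equilibrium data. Our method gives no rate of convergence, and it does not decide
whether a prescribed protocol belongs to $\cP^k_*$. By Remark~2, that question
requires information on the particular coupling.

\section{Proofs}\label{sec-proofs}

\paragraph{Preliminaries.}
An {\em extension} of $\fC$ is a von Neumann algebra containing $\fC$, with separable
predual, in which $\fZ$ is central, and which has a faithful normal conditional
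expectation $\cE$ onto $\fC$ such that $\Tr\circ\cE$ is a trace. We denote this trace
by $\Tr$ again, and its $L^p$-norms by $\|\cdot\|_p$. Extensions decompose over $\cX$.

The next two facts hold in any semifinite algebra, in particular in extensions and
their fibers. If $B=B^*$ is bounded, the projections $\one(H+B<E)$ and
$\one(H\ge E+\|B\|)$ have zero intersection, so that
\begin{equation}\label{minmax}
\Tr\one(H+B<E)\le\Tr\one(H<E+\|B\|).
\end{equation}
If $q=\one(H<0)$, $0\le e\le\one$, and $e,q,He,Hq\in L^1$, then
$\Tr((e-q)H)\ge0$. When $e$ is a projection,
\begin{equation}\label{bathtub}
\Tr((e-q)H)=\bigl\||H|^{1/2}(e-q)\bigr\|_2^2.
\end{equation}

By~\eqref{trace} and~\eqref{minmax}, $\Tr\one(H_\ii+B<E)\le\e^{E+\|B\|}$ in any
extension. This bound ensures the integrability of the operators below. Moreover,
\begin{equation}\label{stable}
\|\one(H_\ii+B<0)-e_\ii\|_2^2\le7\|B\|^{1/2}\qquad\text{if }\|B\|\le1.
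\end{equation}
Indeed, with $q=\one(H_\ii+B<0)$, adding~\eqref{bathtub} for $H_\ii$ and for
$H_\ii+B$ gives $\||H_\ii|^{1/2}(q-e_\ii)\|_2^2\le\Tr((e_\ii-q)B)\le4\|B\|$, while
$\Tr\one(|H_\ii|\le\|B\|^{1/2})\le3\|B\|^{1/2}$.

By~\eqref{trace}, the map $Af(H_\varphi)\mapsto A\otimes f$ identifies $L^2(\fC)$
with $L^2(\fM,\varphi)\otimes L^2(\rr,\e^E\dd E)$. Let $\fQ\subset\fM$ be the
centralizer of $\varphi$. Conjugation by $\e^{\ii tH_\varphi}$, or by a unitary of
$\fQ$, acts on the first factor only. Hence
\begin{equation}\label{commutants}
W^*(H_\varphi)'\cap\fC=\fQ\,\bar\otimes\,W^*(H_\varphi),\qquad
\fQ'\cap\fC=(\fQ'\cap\fM)\vee W^*(H_\varphi).
\end{equation}

Given a protocol, write $H_\gamma=H_{K(\gamma)}$ and let $U_T(\gamma)\in\fC$ solve
$\ii\partial_\gamma U_T=TH_\gamma U_T$, $U_T(0)=\one$. Then
$\omega_T(\gamma)=\Tr(e_T(\gamma)\,\cdot\,)$ with
$e_T(\gamma)=U_T(\gamma)e_\ii U_T(\gamma)^*$. The Dyson series for
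$U_T(\gamma)\e^{\ii T\gamma H_\ii}$ defines a unitary of $\cO$ which produces
$\omega_T(\gamma)$. This unitary lies in $\Dom(\delta_\cR)$, and
\begin{equation}\label{work}
U_T(\gamma)^*H_\gamma U_T(\gamma)=H_\ii+\int_0^\gamma U_T(s)^*\dot K(s)U_T(s)\,\dd s.
\end{equation}
Both statements follow by differentiation if $K$ is $C^1$ in the graph norm of
$\delta_\cR$. They extend to $\cP^1$ because $\delta_\cR$ is closed.

\paragraph{Proof of Proposition~\ref{prop-lower}.}
Set $e=Ue_\ii U^*$. The operator $H_{\omega_U}=UH_\ii U^*$ differs from $H_{\mu_V}$ by
an element of $\fM$. Since $\Tr(e_\ii H_\ii)=-1$, Araki's perturbation formula gives
\[
S(\omega_U|\mu_V)=\omega_U(H_{\mu_V}-H_{\omega_U})=\Tr(eH_{\mu_V})+1.
\]
Let $\lambda\in\fZ^\sa$ and $q=\one(H_V<\lambda)$. As $e$ and $e_V$ have the same
trace in each fiber,
\[
\Tr((e-e_V)H_V)=\Tr((e-q)(H_V-\lambda))-\Tr((e_V-q)(H_V-\lambda)).
\]
The last trace is non-negative, and vanishes for $\lambda=\lambda_V$. Thus
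\begin{equation}\label{excess}
S(\omega_U|\mu_V)-\Sigma(V)=\Tr((e-e_V)H_V)
=\min_{\lambda\in\fZ^\sa}\bigl\||H_V-\lambda|^{1/2}(e-\one(H_V<\lambda))\bigr\|_2^2,
\end{equation}
the minimum being attained at $\lambda_V$. The same argument shows that
\begin{equation}\label{concave}
\Tr(e_VH_V)=\min_{V'\in\cO^\sa}\Tr(e_{V'}H_V).
\end{equation}
Now let $q=\one(H_{\mu_V}<0)$. Then $\Sigma(V)=\Tr((e_V-q)H_{\mu_V})$ is the trace of
the positive operator $|e_V-q|\,|H_{\mu_V}|$. Since $H_{\mu_V}$ has no kernel,
$\Sigma(V)=0$ iff $e_V=q$. By construction of $e_V$, this holds iff
$\Tr_xq=\Tr_xe_\ii$ almost everywhere, that is, iff
$\widehat\mu_V=\widehat\omega_\ii$.\qed

\paragraph{Approximate adiabatic invariants.}
Fix $0<a<b<1$ and $\ell\ge1$. Let $\cG$ be the set of smooth real functions
$g(\gamma,E)$ on $[a,b]\times\rr$ which equal $1$ for $E\le-\ell-1$ and $0$ for
$E\ge\ell+1$. Fix $\chi\in C_c(\rr)$ equal to $1$ on $[-\ell-1,\ell+1]$. For
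$g\in\cG$ and $\lambda\in[-\ell,\ell]$, set
\begin{gather*}
\xi_\gamma=g(\gamma,H_\gamma),\qquad
\zeta_\gamma=(\partial_\gamma g)(\gamma,H_\gamma)
+(\partial_Eg)(\gamma,H_\gamma)\dot K(\gamma)\chi(H_\gamma),\\
r=\min(1,|H_b-\lambda|)\,(\xi_b-\one(H_b<\lambda)).
\end{gather*}
We also allow $(g,\lambda)$ to be a measurable function of $x\in\cX$ with finitely
many values. Let
\[
P^s_\gamma y=\frac1s\int_0^s\e^{\ii tH_\gamma}y\,\e^{-\ii tH_\gamma}\dd t .
\]
As $s\to\infty$, $P_\gamma^s$ converges strongly on $L^2$ to the conditional
expectation $P_\gamma$ onto the commutant of $H_\gamma$, and
$\|P_\gamma y\|_2\le\|P^s_\gamma y\|_2$.

\begin{lemma}\label{lem-adiabatic}
As $T\to\infty$,
\[
\sup_{\gamma\in[a,b]}\|e_T(\gamma)-\xi_\gamma\|_2\le\|e_T(a)-\xi_a\|_2
+\int_a^b\|P_\gamma\zeta_\gamma\|_2\,\dd\gamma+o(1).
\]
\end{lemma}

\noindent{\bf Proof.} Let $f$ be smooth, with $f'$ of compact support and $f=0$ on
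$[E,\infty[$. The difference $f(H_{\gamma'})-f(H_\gamma)$ is obtained by applying
the divided difference of $f$, a bounded multiplier on $L^2$, to
$B-\one(H_{\gamma'}>E)B\one(H_\gamma>E)$, where $B=K(\gamma')-K(\gamma)$. This
operator has $L^2$-norm $O(\|B\|)$. Hence $f(H_\gamma)$ is Lipschitz in $L^2$. If
$y\in L^1\cap L^2$ commutes with $H_\gamma$, Duhamel's formula gives
\begin{equation}\label{duhamel}
\Tr(y\,\partial_\gamma f(H_\gamma))=\Tr(yf'(H_\gamma)\dot K(\gamma)).
\end{equation}
Consequently $\xi$ is Lipschitz in $L^2$, and
$P_\gamma\dot\xi_\gamma=P_\gamma\zeta_\gamma$ almost everywhere.

Define unitaries on $L^2$ by $\cW(\gamma)y=U_T(\gamma)^*yU_T(\gamma)$. Then
\begin{equation}\label{frozen}
\|\cW(\gamma+t/T)y-\cW(\gamma)(\e^{\ii tH_\gamma}y\e^{-\ii tH_\gamma})\|_2
\le\|\dot K\|_\infty\,t^2T^{-1}\|y\|_2.
\end{equation}
Since $\xi_\gamma$ commutes with $H_\gamma$, it follows that $\cW\xi$ is Lipschitz
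with derivative $\cW\dot\xi$. As $\cW e_T$ is constant,
\[
\|e_T(\gamma')-\xi_{\gamma'}\|_2\le\|e_T(a)-\xi_a\|_2
+\Bigl\|\int_a^{\gamma'}\cW(\gamma)\dot\xi_\gamma\,\dd\gamma\Bigr\|_2.
\]
Shift the integration variable by $t/T$ and average over $t\in[0,s]$.
By~\eqref{frozen} and the continuity of translations in $L^1$, the integral equals
$\int_a^{\gamma'}\cW(\gamma)P^s_\gamma\dot\xi_\gamma\,\dd\gamma+o(1)$, uniformly in
$\gamma'$. Its norm is thus at most
$\int_a^b\|P^s_\gamma\dot\xi_\gamma\|_2\,\dd\gamma+o(1)$, and we let $s\to\infty$.\qed

\paragraph{Semicircular perturbations.}
Let $(\fN,\Tr)$ be semifinite. A {\em covariance} is a normal completely positive map
$\Phi$ on $\fN$ which is symmetric with respect to $\Tr$. Shlyakhtenko's
construction~\cite{Sh} (see also~\cite{GJS} for semifinite traces) provides a bounded
self-adjoint $X$, and a faithful normal conditional expectation
$\cE:\fN\vee W^*(X)\to\fN$ such that $\Tr\circ\cE$ is a trace, with the following
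moments. The element $\cE(y_0Xy_1\cdots Xy_n)$, $y_j\in\fN$, is a sum over the
non-crossing pairings of the letters $X$. Each term is computed by repeatedly
replacing an innermost pair $XyX$ by $\Phi(y)$. One calls $X$ {\em semicircular} with
covariance $\Phi$. If $\fN=\fC$ and $\Phi$ is $\fZ$-linear, the new algebra is an
extension of $\fC$.

\begin{lemma}\label{lem-ETH}
Let $H_*$ be self-adjoint and affiliated with $\fN$, with $\Tr\one(H_*<E)<\infty$ for
all $E$. Let $E_1,b_0,\kappa>0$, and let $p\ge\one(|H_*|\le2E_1+2b_0+2)$ be a spectral
projection of $H_*$ of finite trace. Let $Y$ be semicircular with covariance
$y\mapsto\kappa\Tr(py)p$, and let $B\in\fN^\sa$ satisfy $\|B\|+\|Y\|\le b_0$. Set
$H=H_*+B+Y$ and $I=]{-E_1},E_1[$, and let $P$ be the conditional expectation onto the
commutant of $H$. Then:
\begin{enumerate}
\item[{\rm(i)}] On $I$, the measure $\Tr\one(H\in\dd E)$ has a density
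$\varrho\le(\Tr p/\kappa)^{1/2}$.
\item[{\rm(ii)}] For every $V\in\fN$, the operator $\one_I(H)P(V)$ is a function of $H$.
\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Since $\|H_*\one_I(H)\|\le E_1+b_0$, we have
$\|(\one-p)\one_I(H)\|\le1/2$. Hence
\begin{equation}\label{overlap}
\Tr(p\one_J(H))\ge\tfrac34\Tr\one_J(H)\qquad\text{for Borel sets }J\subset I.
\end{equation}
In particular we may assume $p\ne0$. For $z=E+\ii\eta$, $\eta>0$, set
\[
G=(H-z)^{-1},\qquad M=\cE(G),\qquad m=\Tr(pG),\qquad\Lambda(V)=\cE(G^*VG).
\]
Then
\begin{equation}\label{dyson}
M=(H_*+B-z-\kappa mp)^{-1},\qquad
\Lambda(V)=M^*\bigl(V+\kappa\Tr(p\Lambda(V))p\bigr)M.
\end{equation}
To see this, denote the covariance by $\Phi$. For $|\Ima z|$ and $|\Ima w|$ large,
expand $G_z$ and $G_w$ in powers of $Y$, and sort the pairings according to the
partner of the first letter. This gives
\[
\cE(YG_z)=-\Phi(M_z)M_z,\qquad
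\cE(YG_wVG_z)=-\Phi(M_w)\cE(G_wVG_z)-\Phi(\cE(G_wVG_z))M_z.
\]
These identities extend analytically to all non-real $z,w$, and the resolvent
equation yields~\eqref{dyson}.

(i) By~\eqref{dyson},
\begin{equation}\label{ImM}
\Ima M=M^*(\eta+\kappa\Ima(m)\,p)M.
\end{equation}
Compressing by $p$ gives $\kappa\Ima(m)\|pMp\|\le1$. Since
$\Ima m\le\|pMp\|\Tr p$, we get $\kappa(\Ima m)^2\le\Tr p$. Now $\pi^{-1}\Ima m$ is
the Poisson integral of $\Tr(p\one(H\in\dd E))$, so (i) follows from~\eqref{overlap}.

(ii) Let $E\in I$ and $\psi=M\phi$. From
$(\one-p)(H_*-z)\psi=(\one-p)(\phi-B\psi)$ we obtain
$\|(\one-p)\psi\|\le(\|\phi\|+\|\psi\|)/2$, and so $\|\psi\|\le2\|p\psi\|+\|\phi\|$.
Together with~\eqref{ImM}, this gives
\[
\eta M^*M\le2\eta+8\eta M^*pM\le2\eta+\frac{8\eta}{\eta+\kappa\Ima m}\Ima M.
\]
Let $0\le W\in\fN\cap L^1$. The finite measure $\Tr(W\one(H\in\dd E))$ has a density
$\varrho_W\le\|W\|\varrho$ on $I$. As $\eta\downarrow0$, its Poisson integral
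$\pi^{-1}\Tr(W\Ima M)$ tends to $\varrho_W$ almost everywhere on $I$, and stays bounded
on compact subsets. By~\eqref{overlap}, $\Ima m$ has a positive limit at almost every
point where $\varrho>0$. Dominated convergence gives
\begin{equation}\label{killed}
\lim_{\eta\downarrow0}\int|f(E)|\,\eta\Tr(WM^*M)\,\dd E=0,\qquad f\in C_c(I).
\end{equation}

By normality of $P$ we may assume that $V=V^*\in\fN\cap L^2$. The real number
$c_\eta(E)=\Tr(p\Lambda(V))/\Tr(p\Lambda(\one))$ is bounded by $\|V\|$ in modulus.
Applying~\eqref{dyson} to $V-c_\eta$, and using $\eta\Lambda(\one)=\Ima M$, we find
\begin{equation}\label{rankone}
\eta\Lambda(V)=c_\eta\Ima M+\eta M^*(V-c_\eta)M.
\end{equation}
In terms of the left and right spectral variables $E',E''$ of $H$, the map
$V\mapsto\frac\eta\pi\int f(E)G^*VG\,\dd E$ acts on $L^2$ as multiplication by
\[
\frac\eta\pi\int\frac{f(E)\,\dd E}{(E'-E+\ii\eta)(E''-E-\ii\eta)}.
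\]
This function is bounded by $\|f\|_\infty$ and tends to $f(E')\one(E'=E'')$. Hence the
image of $V$ tends to $f(H)P(V)$. Let $c\in L^\infty(I)$ be a weak-$*$ limit point of
$c_\eta$. Then~\eqref{killed} and~\eqref{rankone} give
\[
\Tr(Wf(H)P(V))=\int fc\,\varrho_W\,\dd E=\Tr(Wf(H)c(H)).
\]
Thus $D=\one_I(H)(P(V)-c(H))\in L^1$ satisfies $\Tr(Wf(H)D)=0$. By density this holds
for all $W\in\fN$ and all bounded Borel $f$. Since $D$ commutes with $H$, we conclude
that $\Tr(D^2)=\Tr(VD)-\Tr(c(H)D)=0$.\qed

The next lemma will be applied in each fiber.

\begin{lemma}\label{lem-hertz}
Let $H_\gamma=H_a+K(\gamma)-K(a)$, $\gamma\in[a,b]$, be affiliated with a semifinite
algebra, where $K$ is $C^1$ and $\|\dot K\|\le\ell$. Assume that
$N(\gamma,E)=\Tr\one(H_\gamma<E)$ is finite, and that one of the following holds.
\begin{enumerate}
\item[{\rm(a)}] On $I=]{-\ell-3},\ell+3[$, $N(\gamma,\cdot)$ has a density $\varrho$
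bounded uniformly in $\gamma$, and $\one_I(H_\gamma)P_\gamma(\dot K(\gamma))$ is a
function $v(\gamma,H_\gamma)$ of $H_\gamma$.
\item[{\rm(b)}] The algebra is a type {\rm I} factor and every $H_\gamma$ has simple
spectrum.
\end{enumerate}
Then the infimum over $\cG\times[-\ell,\ell]$ of
\[
j(g,\lambda)=\|\one(H_a<0)-\xi_a\|_2^2
+\int_a^b\|P_\gamma\zeta_\gamma\|_2^2\,\dd\gamma+\|r\|_2^2
\]
is zero.
\end{lemma}

\noindent{\bf Proof.} Let $n=N(a,0)$. By~\eqref{minmax},
$N(\gamma,-\ell)\le n\le N(\gamma,\ell)$.

(b) The spectral gap in which $N(\gamma,\cdot)=n$ never closes, and it meets
$]{-\ell},\ell[$. Choose a smooth curve $\lambda(\gamma)\in]{-\ell},\ell[$ in this gap,
and let $g$ drop from $1$ to $0$ in a thin neighborhood of the curve. Then
$j(g,\lambda(b))=0$.

(a) By~\eqref{minmax} and the bound on $\varrho$, the function $N$ is Lipschitz on
$[a,b]\times[-\ell-2,\ell+2]$. For $f$ as in~\eqref{duhamel}, write $f=ff_1$ with $f_1$
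of the same kind, and differentiate the $L^2$ inner product. This gives
$\partial_\gamma\Tr f(H_\gamma)=\Tr(f'(H_\gamma)\dot K(\gamma))$. Since
$\Tr f(H_\gamma)=-\int f'N\,\dd E$, it follows that
\[
\partial_\gamma N+v\,\partial_EN=0,\qquad\text{while}\qquad
\|P_\gamma\zeta_\gamma\|_2^2=\int|\partial_\gamma g+v\,\partial_Eg|^2\varrho\,\dd E.
\]
Let $\phi$ be smooth and non-increasing, equal to $1$ below $n-\epsilon$ and to $0$
above $n+\epsilon$. Let $0\le\chi_0\le1$ be smooth, supported in $]{-\ell-1},\ell+1[$
and equal to $1$ on $[-\ell,\ell]$. Consider the Lipschitz function
\[
g=\chi_0\,\phi(N)+(1-\chi_0)\one(E<0),\qquad\text{for which}\qquad
\partial_\gamma g+v\,\partial_Eg=v\chi_0'\,(\phi(N)-\one(E<0)).
\]
Choose $\lambda\in[-\ell,\ell]$ with $N(b,\lambda)=n$. For each $\gamma$, the set
$\{E\in I\mid|N(\gamma,E)-n|\le\epsilon\}$ has measure at most $2\epsilon$ for
$\varrho\,\dd E$. Outside these sets, $\partial_\gamma g+v\partial_Eg$,
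$g(a,E)-\one(E<0)$ and $g(b,E)-\one(E<\lambda)$ all vanish. Since $|v|\le\ell$, the
integrals defining $j(g,\lambda)$ are $O(\epsilon)$. Finally, replace $N$ by its
mollifications. The resulting functions belong to $\cG$ and converge uniformly to $g$.
Their gradients converge boundedly and almost everywhere, so the integrals converge.\qed

\paragraph{Approximation by local perturbations.}
All random variables below take countably many values. Call a self-adjoint element $X$
of an extension {\em realizable} if there is a net of random $X_\alpha\in\cO^\sa$, with
$\|X_\alpha\|\le2\|X\|$, such that
\begin{equation}\label{moments}
\EE(y_0X_\alpha y_1\cdots X_\alpha y_n)\to\cE(y_0Xy_1\cdots Xy_n)
\quad\sigma\text{-weakly, for all }y_0,\ldots,y_n\in\fC.
\end{equation}
Elements of $\fM^\sa$ are realizable by Kaplansky's density theorem.

We shall use two results on a $\III_1$ factor $\fM$ with separable predual. First, the
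unitary orbit of any faithful normal state is norm dense in the normal
states~\cite{CS}. Second, the faithful normal states whose centralizer $\fQ$ satisfies
$\fQ'\cap\fM=\mathbb C\one$ are norm dense. By~\cite[Theorem~3.1]{Ha}, the second
statement is equivalent to the triviality of the bicentralizer, which is proved
in~\cite{Ha} for injective $\fM$ and in~\cite[Theorem~C]{HM} in general.

\begin{lemma}\label{lem-realize}
Suppose that $\fM$ is not of type {\rm I}. There is $H_*\in H_\ii+\fM^\sa$ with the
following property. For every $R>0$ there are a spectral projection
$p\ge\one(|H_*|\le R)$ of $H_*$ of finite trace, a measurable function $\kappa>0$ on
$\cX$, and a $\fZ$-linear covariance $\Phi$ on $\fC$, such that:
\begin{enumerate}
\item[{\rm(i)}] $\Phi-\Phi_0$ is a covariance, where
$\Phi_0(y)_x=\kappa(x)\Tr_x(py)\,p_x$.
\item[{\rm(ii)}] The semicircular element with covariance $\Phi$ is realizable.
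\end{enumerate}
\end{lemma}

\noindent{\bf Proof.} Given $H_*$, let $\fA=W^*(H_*)\vee\fZ$, and let $\cE_\fA$ be the
trace preserving conditional expectation onto this abelian algebra. In Steps 1 and 2 we
construct $H_*$, $p$, $\kappa$ and $\Phi\ge\Phi_0$ with the following two properties.
\begin{enumerate}
\item[(A)] There are type II subalgebras $\fQ_j\subset\fM$ such that the orthogonal
projections onto $L^2(\fQ_j'\cap\fC)$ converge strongly to $\cE_\fA$.
\item[(B)] There are random self-adjoint contractions $A_j\in\fM$ such that, with
$\Xi_j(y)=\EE(A_jyA_j)$, one has $\cE_\fA\Xi_j\cE_\fA\to\Phi$ pointwise on $L^1$.
\end{enumerate}
A positive map with abelian range is completely positive, so (i) will follow. In Steps 3
and 4 we deduce (ii).

\medskip
{\em Step 1: $\fM$ is not of type $\III_1$.} Write $\theta_s(z)=z\circ F_s$ on $\fZ$.
The flow $F$ is ergodic and non-trivial. On an invariant set of full measure it has a
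Borel cross-section $\Gamma$ whose successive return times lie in $[c,2c]$, for some
$c>0$. This is evident for transitive flows, and otherwise follows from the
representation as a flow under a function~\cite[Section~XII.3]{Ta}. Define $H_*$ in the
fiber $x$ by rounding $H_\ii$ down to the set $\{E\mid F_{-E}x\in\Gamma\}$. Then
$\theta_s(H_*)=H_*+s$, so $H_*-H_\ii\in\fM$. Thus $H_*=H_\varphi$ for a faithful normal
positive functional $\varphi$. Let $\fQ$ be its centralizer.

The projections $p_n=\one(nc\le H_*<(n+1)c)$ satisfy $H_*p_n\in\fZ p_n$. Hence
$W^*(H_*)'\cap\fC=\bigoplus_np_n\fC p_n$ is of type II, with center
$\bigoplus_n\fZ p_n=\fA$. By~\eqref{commutants}, $\fQ$ is of type II, and (A) holds with
$\fQ_j=\fQ$ provided that $\fQ'\cap\fM\subset\fQ$.

Suppose that this inclusion fails. Since $\fQ'\cap\fM$ is invariant under the modular
group of $\varphi$, it contains $y\ne0$ whose Arveson spectrum lies in a closed interval
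of length less than $c$ not containing $0$. The spectrum of the modular group meets
$]{-c},c[$ only at $0$. So $y^*y$ and $yy^*$ belong to $\fQ$, and commute with $y$ and
$y^*$. This gives $(y^*y)^2=(y^*y)(yy^*)=(yy^*)^2$, hence $y^*y=yy^*$. But the KMS
condition and the location of the spectrum of $y$ force
$\varphi(y^*y)\ne\varphi(yy^*)$. This contradiction proves (A).

Let $A_j=A$ take, with positive probability, each value of a strongly dense sequence of
self-adjoint contractions of $\fM$. Let $\Phi=\cE_\fA\Xi_j\cE_\fA$. In the fiber $x$,
summing over the non-zero projections,
\[
\Phi(y)=\sum_{n,m}k_{nm}(x)\Tr_x(p_ny)\,p_m,\qquad
k_{nm}(x)=\frac{\EE\Tr_x(p_mAp_nA)}{\Tr_xp_n\,\Tr_xp_m}.
\]
If $k_{nm}$ vanishes on a set with indicator $z$, then $zp_n\fM p_m=0$, and therefore
$zp_n\fC p_m=0$. The fibers are factors, so this set is null. Take for $p$ a large
finite sum of the $p_n$, and for $\kappa(x)$ the minimum of $1$ and the corresponding
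$k_{nm}(x)$. Then $\Phi\ge\Phi_0$.

\medskip
{\em Step 2: $\fM$ is of type $\III_1$.} Take $H_*=H_\ii$, so that $\fA=W^*(H_\ii)$. If
faithful states $\varphi_j$ converge to $\omega_\ii$ in norm, their Connes cocycles
converge strongly. For $f\in C_c(\rr)$ it follows that $f(H_{\varphi_j})\to f(H_\ii)$
strongly. The convergence also holds in $L^2$, as the $L^2$-norms are equal. Choose the
$\varphi_j$ with centralizers $\fQ_j$ such that $\fQ_j'\cap\fM=\mathbb C\one$. These are
$\mathrm{II}_1$ factors. By~\eqref{commutants}, the projection onto
$L^2(\fQ_j'\cap\fC)$ maps $Af(H_{\varphi_j})$ to $\varphi_j(A)f(H_{\varphi_j})$. This
gives (A).

For a self-adjoint unitary $A\in\fM$, let $m_A^\varphi$ be the probability measure with
Fourier transform $\varphi(A\e^{\ii tH_\varphi}A\e^{-\ii tH_\varphi})$, and write
$m_A=m_A^{\omega_\ii}$. Then
\[
\cE_\fA(Af(H_\ii)A)=\int f(H_\ii+u)\,\dd m_A(u).
\]
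We claim that the probability measure $\dd m\propto\e^{u/2}\one(|u|\le2R)\,\dd u$ is a
weak limit of measures $m_{A_j}$. It is a limit of finite convex combinations
\[
m'=\sum_kc_k\frac{\e^{u_k/2}\delta_{u_k}+\e^{-u_k/2}\delta_{-u_k}}{2\cosh(u_k/2)}.
\]
Write $\fM\cong M_{2^n}(\mathbb C)\otimes\fM$. Let $\varphi$ be a faithful product state
whose first factor is the Gibbs state of $n$ fermions $b_k$ with Hamiltonian
$\sum_ku_kb_k^*b_k$. Then $A=\sum_k\sqrt{c_k}(b_k+b_k^*)$ is a self-adjoint unitary and
$m_A^\varphi=m'$. Conjugating $\varphi$ and $A$ by suitable unitaries, we get
$\varphi_l\to\omega_\ii$ and $A'_l$ with $m_{A'_l}^{\varphi_l}=m'$. For
$f_1,f_2\in C_c(\rr)$, the $L^2$-convergence above shows that replacing $H_{\varphi_l}$
by $H_\ii$ changes $\Tr(f_1(H_{\varphi_l})A'_lf_2(H_{\varphi_l})A'_l)$ by $o(1)$. Hence
$m_{A'_l}\to m'$, which proves the claim.

The KMS relation $\e^{-u}\dd m_A(u)=\dd m_A(-u)$ shows that the measures
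$\e^{-u}\dd m_{A_j}$ are tight. The associated convolutions therefore converge strongly
on $L^1(\rr,\e^E\dd E)$. So (B) holds with $\Phi(y)=\int f(H_\ii+u)\,\dd m(u)$, where
$f(H_\ii)=\cE_\fA(y)$. The density of $m$ is bounded below on $[-2R,2R]$. Hence
$\Phi\ge\Phi_0$ for $p=\one(|H_\ii|\le R)$ and a small constant $\kappa$.

\medskip
{\em Step 3: random unitaries.} Let $\mathsf e$ be $\cE_\fA$ viewed as a projection on
$L^2(\fC)$. Let $\fC_1$ be the algebra generated by $\fC$ and $\mathsf e$, with its
canonical trace $\Tr_1(y\mathsf ey')=\Tr(yy')$. Its commutant is abelian, so it is of
type I. No non-zero vector of $L^2(\fC_1)$ commutes with $\fQ_j$. Otherwise a non-zero
finite projection of $\fC_1$ would commute with $\fQ_j$, and a finite type I algebra would
contain a type II subalgebra.

Let the unitary group of $\fQ_j$ act by conjugation on $L^2(\fC)\oplus L^2(\fC_1)$. By
the mean ergodic theorem, the projection onto its fixed vectors is a strong limit of
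convex combinations of these conjugations. Using (A), we obtain random unitaries
$u_j\in\fM$ such that $\Psi_j(y)=\EE(u_jyu_j^*)$ converges strongly to $\cE_\fA\oplus0$.
Replacing $u$ by $u^*u'$ for each $\fQ_j$, with $u'$ an independent copy, we may assume
that $u_j$ and $u_j^*$ have the same law. The maps $\Psi_j$ and $\cE_\fA$ are positive and
trace preserving, so $\Psi_j\to\cE_\fA$ also holds pointwise on $L^1(\fC)$. After passing
to a subsequence of $(u_j)$, Property (B) gives $\Psi_j\Xi_j\Psi_j\to\Phi$ pointwise on
$L^1(\fC)$.

Let $u'_j$ be a copy of $u_j$, and let $\varsigma$ be uniform on $\{\pm1,\pm\ii\}$, all
variables being independent. Set
\[
w_j=2^{-1/2}\bigl(\varsigma u_jA_ju'_j+(\varsigma u_jA_ju_j')^*\bigr).
\]
Then $\|w_j\|\le2$ and $\EE w_j=0$. Moreover, for all $y,y'\in\fC$, $\sigma$-weakly,
\begin{equation}\label{wj}
\EE(w_jyw_j)\to\Phi(y),\qquad\EE\,|\cE_\fA(yw_jy')|^2\to0.
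\end{equation}
The first relation follows by duality from $\EE(w_jyw_j)=\Psi_j\Xi_j\Psi_j(y)$. For the
second, multiplying by projections of $\fA$ of finite trace, we may assume that
$y,y'\in L^2$. Then
\[
\EE\|\cE_\fA(yw_jy')\|_2^2
=\Tr_1\bigl(y^*\mathsf ey\;\Psi_j\Xi_j\Psi_j(y'\mathsf ey'^*)\bigr)\to0.
\]

\medskip
{\em Step 4: the central limit.} Take independent copies $w^{(l)}_j$ of $w_j$, and
consider $N^{-1/2}\sum_{l=1}^Nw^{(l)}_{j_l}$. We let $j_N\to\infty$, then
$j_{N-1}\to\infty$, and so on, and finally $N\to\infty$. Expand the left side
of~\eqref{moments}. Terms in which some label $l$ occurs exactly once vanish. The other
terms in which a label occurs three or more times contribute $O(N^{-1/2})$. There remain
the pairings, each with total weight $1+O(N^{-1})$.

Fix a labeled pairing, and take the limits in the stated order, conditionally on the
variables with smaller labels. Suppose that each bracket $\Phi(\cdots)$ created so far
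contains both letters of the current pair or neither. Then the term is a normal linear
function of an expression $w_jyw_j$. By~\eqref{wj}, this expression is replaced by a new
bracket $\Phi(y)$. For a non-crossing pairing this happens at every stage, and we obtain
the corresponding term of the semicircular moment.

For a crossing pairing, at some stage a bracket contains exactly one of the two letters.
The innermost bracket around that letter has the form
$y_j=\Phi(yw_jy')=\Phi(\cE_\fA(yw_jy'))$. By~\eqref{wj} and the Schwarz inequality,
$\EE(y_j^*y_j)\to0$. Taking adjoints if necessary, we may assume that the other letter
stands to the left of $y_j$. The whole term is then built from $y_j$ by right
multiplications by fixed elements, left multiplications by bounded ones, and applications
of $\Phi$. These operations preserve the property $\EE(y_j^*y_j)\to0$, so the term tends
to zero.

We have obtained random $X_\alpha\in\fM^\sa$ satisfying~\eqref{moments}, with $X$
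semicircular of covariance $\Phi$. Let $X'_\alpha$ be the truncation of $X_\alpha$ at
$\pm C$, where $C=2\|X\|$. Let $\psi_\alpha$ be a fixed word in $X_\alpha$ and $\fC$
applied to a fixed vector, and let $\psi$ be its analogue for $X$. For every $n\ge1$,
\[
\limsup_\alpha\EE\|(X_\alpha-X'_\alpha)\psi_\alpha\|^2
\le C^{2-2n}\lim_\alpha\EE\|X_\alpha^n\psi_\alpha\|^2\le C^24^{-n}\|\psi\|^2.
\]
So we can replace the letters $X_\alpha$ in~\eqref{moments} by $X'_\alpha$, one at a time
from the left. Kaplansky's theorem then allows us to take their values in $\cO^\sa$.\qed

\paragraph{Proof of Theorem~\ref{thm-main}.}
Set $D_T(\gamma)=S(\omega_T(\gamma)|\mu_{K(\gamma)})-\Sigma(K(\gamma))\ge0$. For $0<b<1$
and $\epsilon>0$, let $\cU(b,\epsilon)$ be the interior in $\cP^k$ of the set of protocols
with the following property: $\limsup_TD_T(b)\le\epsilon$, and for each $\gamma\le b$
there is $\xi_\gamma\in W^*(H_\gamma)\vee\fZ$ with
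$\limsup_T\|e_T(\gamma)-\xi_\gamma\|_2\le\epsilon$. In Steps 1 to 3 we show that
$\cU(b,\epsilon)$ is dense.

\medskip
{\em Step 1: a regularizing perturbation.} Fix $K\in\cP^k$, set
$\ell=\|\dot K\|_\infty+1$, and let $0<a<\min(b,1/2\ell)$. We claim that there are
realizable $X$ of arbitrarily small norm such that $H_\gamma+X$ satisfies the hypotheses
of Lemma~\ref{lem-hertz} in almost every fiber.

Suppose first that $\fM$ is not of type I. Apply Lemma~\ref{lem-realize} with
$R=2E_1+2b_0+2$, where $E_1=\ell+3$ and $b_0=\|H_*-H_\ii\|+\ell+1$. Multiply $\Phi$ and
$\kappa$ by a small constant. Let $X'$ be semicircular over $\fC$ with covariance
$\Phi-\Phi_0$. Let $Y$ be semicircular over $\fN=\fC\vee W^*(X')$ with covariance
$\Phi_0\circ\cE$. The moments of $X=X'+Y$ are sums over non-crossing pairings in which each
pair carries either $\Phi-\Phi_0$ or $\Phi_0$. So $X$ is semicircular with covariance
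$\Phi$, and is realizable. Lemma~\ref{lem-ETH} applies in almost every fiber of $\fN$,
with $B=H_\gamma-H_*+X'$, and gives hypothesis (a).

Suppose now that $\fM$ is of type I, and let $\e^{-h}$ be the density matrix of
$\omega_\ii$. The fibers are copies of $\fM$, in which $H_\gamma$ equals
$h_\gamma=h+K(\gamma)-K_\ii$ up to an additive constant. We show that, for a dense set of
$X\in\fM^\sa$, the operators $h_\gamma+X$, $\gamma\in[a,b]$, all have simple spectrum. By
Baire's theorem it suffices to treat the eigenvalues in $]{-\infty},n]$, for which this is
an open condition. Fix $X_0$. Since $h$ has compact resolvent, it has a spectral
projection $q$ of finite rank which is injective on all the relevant eigenspaces of
$h_\gamma+X_0+X_1$, $\|X_1\|<1$. Let $X_1$ vary in $q\fM^\sa q$. Near a point
$(\gamma,X_1)$ at which an eigenvalue has multiplicity $m$, the nearby eigenvalues are
those of a $C^1$ family of Hermitian $m\times m$ matrices. The derivative of this family
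with respect to $X_1$ is the compression to the eigenspace, which is onto. Matrices with a
multiple eigenvalue form a finite union of submanifolds of codimension at least $3$. The
bad pairs $(\gamma,X_1)$ thus lie in countably many submanifolds of codimension at least
$3$, and the bad $X_1$ form a null set. This gives hypothesis (b) and proves the claim.

\medskip
{\em Step 2: return to $\cO$.} Take $X$ as in Step 1, with $\|X\|\le a$. For a
self-adjoint element $A$ of an extension, define
\[
\cJ(A)=\|e_\ii-\xi_a\|_2^2+\int_a^b\|P^s_\gamma\zeta_\gamma\|_2^2\,\dd\gamma+\|r\|_2^2,
\]
where $H_\gamma$ is replaced by $H_\gamma+A$ in $\xi$, $\zeta$, $r$ and $P^s$. We choose
$g$, $\lambda$ and $s$ as follows. Let $(g_l,\lambda_l)$ be a sequence which is dense in
$\cG\times[-\ell,\ell]$ for the $C^1$ topology. Let $j_x$ be the functional of
Lemma~\ref{lem-hertz} for $H_\gamma+X$ in the fiber $x$. The integrable functions
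$x\mapsto\min_{l\le n}j_x(g_l,\lambda_l)$ decrease to zero almost everywhere. Take $n$
large, let $(g,\lambda)$ select the minimum at each $x$, and then take $s$ large.
By~\eqref{stable}, we can arrange that
\[
\cJ(X)<8(\ell a)^{1/2}.
\]

We show that $\EE\cJ(X_\alpha)\to\cJ(X)$. Up to an error which is uniformly small for
$\|A\|\le2\|X\|$, we may cut off $g(a,\cdot)$ at large negative energies. Then $\cJ(A)$ is
a constant plus a finite sum of integrals, over compact parameter sets, of traces of
products. Each product contains at least one factor $f(H_\gamma+A)$ with $f\in C_c(\rr)$,
and its other factors are of the same form or are fixed elements of $\fC$. The traces are
equicontinuous in the parameters, so it suffices to treat one of them.

Let $q_n=\one(|H_\ii|\le n)$. Since
\[
\|(\one-q_n)f(H_\gamma+A)\|_1\le n^{-1}\|H_\ii f(H_\gamma+A)\|_1=O(n^{-1})
\]
uniformly in $A$, we may insert the projection $q_n$, which has finite trace. By the
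Stone--Weierstrass theorem, each $f$ is a uniform limit of polynomials in $(E-z)^{-1}$ and
$(E-\bar z)^{-1}$, where $\Ima z>2\|X\|$. Expanding these resolvents, we approximate
$f(H_\gamma+A)$ in norm, uniformly in $A$, by polynomials in $A$ with coefficients in
$\fC$. The convergence now follows from~\eqref{moments}. In particular, there is
$A\in\cO^\sa$ with
\[
\|A\|\le2\|X\|,\qquad\cJ(A)<8(\ell a)^{1/2}.
\]

\medskip
{\em Step 3: density.} Fix $\chi_1\in C_c^\infty(]0,1[)$ equal to $1$ on $[a,b]$. Taking
$\|X\|$ small, we make the protocol $K'=K+\chi_1A$ as close to $K$ as we wish, with
$\|\dot K'\|_\infty<\ell$. The number $\cJ(A)$ equals $\cJ(0)$ computed for $K'$. For
fixed $g$, $\lambda$ and $s$, it depends continuously on the protocol in $\cP^1$. Hence
all protocols in a neighborhood of $K'$ satisfy $\cJ(0)<8(\ell a)^{1/2}$ and have
derivative bounded by $\ell$. Consider one of them, and let $C$ denote constants depending
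only on $\ell$.

For $\gamma\le a$, Relations~\eqref{work} and~\eqref{stable} show that $e_T(\gamma)$ and
$\one(H_\gamma<0)$ are within $Ca^{1/4}$ of $e_\ii$ in $L^2$. Lemma~\ref{lem-adiabatic}
then gives
\[
\limsup_{T\to\infty}\sup_{\gamma\in[a,b]}\|e_T(\gamma)-\xi_\gamma\|_2\le Ca^{1/4}.
\]
Let $q=\one(H_b<\lambda)$. By~\eqref{excess} and the Cauchy--Schwarz inequality,
\[
D_T(b)\le\|\max(1,|H_b-\lambda|)(e_T(b)-q)\|_2\,
\bigl(\|e_T(b)-\xi_b\|_2+\|r\|_2\bigr).
\]
The first factor is at most $C$, by~\eqref{work} and~\eqref{minmax}. So
$\limsup_TD_T(b)\le Ca^{1/4}$. If $a$ was chosen small enough, depending only on $\ell$,
$b$ and $\epsilon$, then $K'\in\cU(b,\epsilon)$.

\medskip
{\em Step 4: conclusion.} Let $\cP^k_*$ be the intersection of the sets $\cU(b,\epsilon)$
over rational $b$ and $\epsilon$. It is a dense $G_\delta$ by Baire's theorem. Let
$K\in\cP^k_*$. Then $D_T\to0$ on a dense subset of $[0,1]$. By~\eqref{work}
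and~\eqref{concave}, the functions
\[
D_T(\gamma)=\Tr(e_T(\gamma)H_\gamma)-\Tr(e_{K(\gamma)}H_\gamma)
\]
are Lipschitz with constant $2\|\dot K\|_\infty$. So $D_T\to0$ uniformly. With
Proposition~\ref{prop-lower}, this proves Part (1).

Let $\gamma<1$ and $V=K(\gamma)$. The projections $e_T(\gamma)$ are Cauchy in $L^2$ as
$T\to\infty$, and their limit $e$ belongs to $W^*(H_V)\vee\fZ$. They have trace one, so
they also converge in $L^1$. Hence $\Tr_xe=\Tr_xe_\ii$ almost everywhere. Since
$D_T(\gamma)\to0$, Relation~\eqref{excess} shows that $e-\one(H_V<\lambda_V)$ is supported
by $\one(H_V=\lambda_V)$. It is therefore a multiple of this projection by an element of
$\fZ$, and comparing traces gives $e=e_V$. The convergence in $L^1$ yields Part (2).\qed

\paragraph{Proof of Corollary~\ref{cor}.}
(1) If $\rho_U=\rho_T$, then~\eqref{balance} and Proposition~\ref{prop-lower} give
\[
\Delta\cQ_T-\Delta\cQ_U=S(\omega_T(1)|\omega_\ff)-S(\omega_U|\omega_\ff)\le D_T(1).
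\]
(2) By~\eqref{balance}, (a) means that $S(\omega_T(1)|\omega_\ff)\to0$, and (b) means that
$\inf_US(\omega_U|\omega_\ff)=0$. By Theorem~\ref{thm-main}, both are equivalent to
$\Sigma(K_\ff)=0$, that is, to $\widehat\omega_\ii=\widehat\omega_\ff$. The core $\fC$ is
the tensor product of $\cO_\cS$ with the core of the reservoir, and
$H_\ii=H_\nu-\log\rho_\ii$. Since $\one(H_\nu<\log p)=\theta_{-\log p}(\one(H_\nu<0))$, we
get $\widehat\omega_\ii=\sum_jp_j\,\widehat\nu\circ\theta_{\log p_j}$, and similarly for
$\omega_\ff$.

(3) In this case $\Sigma=0$. The first relation in~\eqref{isothermal} follows from
Pinsker's inequality, and the second from Part (2).\qed

\paragraph{Proof of Proposition~\ref{prop-erase}.}
Let $w(t)$ be the infimum over all processes of
\[
\Delta\cQ_U+t\rho_U(\Pi)=\Tr(Ue_\ii U^*(H_\nu+t\Pi))-\Tr(e_\ii H_\nu).
\]
This quantity differs from $S(\omega_U|\omega_\ff)$ by a constant. By
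Theorem~\ref{thm-main}, $w(t)$ is obtained by replacing $Ue_\ii U^*$ with $e_{K_\ff}$, and
$\Delta\cQ_T+t\rho_T(\Pi)\to w(t)$.

The center $\fZ$ is generated by $\e^{2\pi\ii H_\nu/E_0}$. By~\eqref{trace}, the spectrum
of $H_\nu$ in each fiber is a ladder of spacing $E_0$, with weights proportional to
$\e^E$. There is one copy of the ladder for each level of $\cS$. Number the rungs so that
$e_\ii$ fills those of index $j\le0$ in all $d$ copies. Now raise $d-1$ copies by $t$ and
fill from below. The raised copies receive a fraction $O(\e^{-t})$ of the volume. In the
limit $t\to\infty$, a fraction $\e^{nE_0}/d=\e^{-\vartheta}$ fills the rungs $j\le n$ of
the remaining copy, and the rest lies on the rung $n+1$. The mean index of a filled ladder
is $(\e^{E_0}-1)^{-1}$ below its top. Therefore
\[
\lim_{t\to\infty}w(t)=E_0\Bigl(\e^{-\vartheta}n
+(1-\e^{-\vartheta})\Bigl(n+1+\frac1{\e^{E_0}-1}\Bigr)\Bigr)=\cQ_*.
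\]
The first claim follows from $\Delta\cQ_{U_j}\ge w(t)-t\rho_{U_j}(\Pi)$. For the second,
the inequality $\Delta\cQ_T+\frac t2\rho_T(\Pi)\ge w(t/2)$ gives
\[
\limsup_{T\to\infty}\,t\rho_T(\Pi)\le2(w(t)-w(t/2)),
\]
and the right side tends to zero as $t\to\infty$.\qed

\end{document}
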